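\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\Kc}{\mathbf K^{\mathfrak c}_n}
\newcommand{\Uc}{\mathbf U^{\mathfrak c}}
\newcommand{\Sc}{\mathbf S^{\mathfrak c}_{n,d}}
\newcommand{\Sa}{\mathbf S_{n,d}}
\newcommand{\Al}{\mathfrak A}
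\newcommand{\cY}{\mathcal Y}
\newcommand{\tK}{\widetilde K}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\End}{\operatorname{End}}

\title[Stabilization algebras of affine type C]{The structure of the stabilization algebras of affine type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Lai, Li, Luo and Wang obtained a coideal subalgebra $\mathbf K^{\mathfrak c}_n$ of quantum affine $\mathfrak{gl}_n$ from the affine Schur algebras of type C with equal parameters. We determine this algebra, for three Hecke parameters and in all four variants. It is the tensor product of a Letzter--Kolb $\imath$quantum group and a central polynomial algebra in infinitely many variables. We give defining relations and an explicit embedding in quantum affine $\mathfrak{gl}_n$. In particular we prove the three-parameter coideal property expected by Luo and Yu. The leading terms of the product of any two standard elements are shown to be given by the Hall algebra of a cyclic quiver. We also find how many of the central generators each Schur algebra needs, and we extend the Schur duality of affine type C to all tensor powers when $n\ge3$.
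\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Beilinson, Lusztig and MacPherson \cite{BLM90} recovered quantum $\mathfrak{gl}_n$ from the family of quantum Schur algebras. In affine type A the Chevalley generators no longer generate the Schur algebras \cite{Lu99}, but what is missing is well understood. By work of Schiffmann \cite{Sc00}, Hubery \cite{Hu05}, Deng--Du--Fu \cite{DDF12} and Du--Fu \cite{DF15}, the stabilization algebra $\bK_n$ is the tensor product of a Drinfeld--Jimbo algebra and a central polynomial algebra.

Affine type C was developed by Fan, Lai, Li, Luo and Wang \cite{FLLLW20,FLLLW23}. They constructed an algebra $\Kc$ from the Schur algebras $\Sc$ with equal parameters and proved that it is a coideal subalgebra of $\bK_n$ \cite[Theorem E]{FLLLW23}. Their description of $\Kc$ consists of infinitely many tridiagonal generators and a multiplication formula for them; see also \cite{FL19}. It does not say how $\Kc$ is built from the $\imath$quantum group of Letzter and Kolb \cite{Le02,Ko14} that it contains.

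Luo and Yu \cite{LY25} extended the tridiagonal formula and the stabilization to three parameters, and identified the part generated by the Chevalley generators. They state the coideal property of the full algebra as an expectation and leave it open \cite[\S1.2.3]{LY25}. A K-theoretic construction of the three-parameter Schur algebras is given in \cite{LXY26}. The three-parameter Schur duality was proved in \cite{FLLLWW20} for $n\ge 2d+2$. In affine type A, the corresponding restriction on the rank was removed recently by Fu and Hu \cite{FH26}, in characteristic zero and away from roots of unity.

\subsection{The goal}

Our aim is to strengthen \cite[Theorem E]{FLLLW23} to a complete description of the pair $(\bK_n,\Kc)$, valid for unequal parameters.

Fix an integer $n\ge2$, a field $\FF\supseteq\mathbb Q(v)$, and arbitrary elements $u_0,u_1\in\FF^\times$, which are the Hecke parameters at the two end nodes. Let $I$ be $\ZZ$ or $\frac12+\ZZ$. The four variants of \cite{FLLLW23} are treated together, as follows.
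\[
\begin{array}{c|cc}
 & n\text{ even} & n\text{ odd}\\ \hline
I=\ZZ & \jmath\jmath & \jmath\imath\\
I=\frac12+\ZZ & \imath\imath & \imath\jmath
\end{array}
\]
We use the superscript $\fc$ for all four. The setting of \cite[Theorem E]{FLLLW23} is type $\jmath\jmath$ with $u_0=u_1=v$. The parameters of \cite{FLLLWW20,LY25} correspond to $v=q^{-1}$, $u_0=(q_0q_1)^{-1/2}$, $u_1=(q_0/q_1)^{1/2}$. The tridiagonal multiplication formulas are not used in our proofs.

\subsection{Main results}

\subsubsection{The quantum symmetric pair}

We construct embeddings $\iota$ of $\Sc$ in the affine Schur algebras $\Sa$ of type A. The spaces $\Kc\subset\prod_d\Sc$ and $\bK_n\subset\prod_d\Sa$ are defined by the recipe of \cite{BLM90}. Let $\Uc$ be generated by the Cartan part and the Chevalley generators $b_a$, $a\in I/n\ZZ$. Let
$z_m=\sum_i(X_i^m+X_i^{-m})$, where the $X_i$ are the Bernstein elements of the Hecke algebra. The power sums of the Bernstein elements of type A are denoted by $p_m$.

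\begin{thmA}[Theorems \ref{thm:main} and \ref{thm:QSP}]
We have $\Kc=\iota^{-1}(\bK_n)$, and multiplication is an algebra isomorphism
\[
\Uc\otimes\FF[z_1,z_2,\dots]\xrightarrow{\ \sim\ }\Kc .
\]
With the scalars $\varsigma_a,\kappa_a$ of \eqref{eq:param},
\[
\iota(b_a)=F_a+\varsigma_aE_{-a-1}\tK_a^{-1}+\kappa_a\tK_a^{-1},\qquad \iota(z_m)=p_m+p_{-m}.
\]
The algebra $\iota(\Kc)$ is a right coideal subalgebra of $\bK_n$. Defining relations for $\Kc$ are the Letzter--Kolb relations together with the centrality of the $z_m$.
\end{thmA}

To our knowledge the tensor decomposition and the presentation are new already for equal parameters.

\subsubsection{Leading terms}

The algebra $\Kc$ has a basis $\ang P$ over its Cartan part, indexed by the strictly lower triangular periodic matrices $P$. These are the elements $A(\vec0)$ of \cite{FLLLW23}. The same matrices index the standard basis $\ang P^\fa$ of the Hall algebra of the cyclic quiver.

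\begin{thmB}[Theorem \ref{thm:lead}, Corollary \ref{cor:Hall}]
We have $\iota(\ang P)=\ang P^\fa+$ lower terms. For arbitrary $P$ and $Q$, the coefficients of top degree in $\ang P\ang Q$ are the structure constants of the Hall algebra. In particular they do not depend on $u_0$ and $u_1$.
\end{thmB}

\subsubsection{Schur duality}

\begin{thmC}[Theorems \ref{thm:gen} and \ref{thm:DCP}]
The algebra $\Sc$ is generated by $\Uc$ and $z_1,\dots,z_k$ if and only if $k\ge\lfloor d/n\rfloor$. If $(n,I)\ne(2,\ZZ)$, then for every $d\ge1$ the algebra $\Kc$ and the affine Hecke algebra of type C satisfy the double centralizer property on the $d$th tensor space.
\end{thmC}

Thus the $\imath$quantum group alone maps onto $\Sc$ exactly when $d<n$. For equal parameters this threshold can be read off from the aperiodic basis in \cite{FLLLW20}. The double centralizer property between $\Sc$ and the Hecke algebra is proved over any commutative Noetherian ring, so roots of unity are allowed there.

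\subsection{The organization}

In Section \ref{sec:Schur}, elements of $\Sc$ are described by their matrix coefficients on the tensor space.

In Section \ref{sec:iota}, we construct $\iota$ and compute its leading terms and its values on generators.

In Section \ref{sec:K}, we determine the pair $(\bK_n,\Kc)$.

In Section \ref{sec:dual}, we prove Theorem C.

\medskip
\noindent\textbf{Notations.} We write $\NN=\{0,1,\dots\}$ and $[m]=(v^m-v^{-m})/(v-v^{-1})$. The sign $\equiv$ and the symbol $\delta_{a,b}$ refer to classes modulo $n$. Points of $\frac n2\ZZ$ are called \emph{mirrors}. Put $u(b)=u_0$ if $b\equiv0$, $u(b)=u_1$ if $b\equiv\frac n2$, and $u(b)=1$ for all other real $b$. Let $\Gamma$ be the group of maps $t\mapsto\pm t+mn$ with $m\in\ZZ$. The set $I_0=I\cap[0,\frac n2]$ represents the $\Gamma$-orbits in $I$. For $a\in I/n\ZZ$ put $\tau a=-a-1$.

\part{Affine Schur algebras}

\section{Affine Schur algebras via alcoves}\label{sec:Schur}

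In this section we express the standard basis of $\Sc$ in terms of affine roots. We then show that many matrix coefficients of a standard basis element are monomials.

\subsection{Affine Weyl groups}

Let $d\ge1$. The affine Weyl group $W=\langle s_0,\dots,s_d\rangle$ of type C acts on $\mathbb R^d$ from the right. Here $s_0$ replaces $x_1$ by $-x_1$, $s_d$ replaces $x_d$ by $n-x_d$, and the remaining $s_i$ interchange $x_i$ and $x_{i+1}$. The fundamental alcove is
\[
\Al=\{0<x_1<\dots<x_d<n/2\}.
\]
Points of its closure are called \emph{dominant}.

Let $\cY$ be the set of functions $\pm x_k+mn$ with $1\le k\le d$ and $m\in\ZZ$. It is totally ordered by setting $y\prec y'$ if $y<y'$ on $\Al$. Let $\Phi$ be the set of nonconstant functions $y'-y$ with $y\prec y'$. By a \emph{root} we always mean an element of $\Phi$. The simple roots are $\alpha_0=2x_1$, $\alpha_i=x_{i+1}-x_i$ and $\alpha_d=n-2x_d$.

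Set $v_\alpha=v$ if $\alpha$ involves two coordinates, and $v_\alpha=u(b)$ if the zero set of $\alpha$ is $x_k=b$. Write $v_i=v_{\alpha_i}$. The reflection $s_i$ permutes $\Phi\setminus\{\alpha_i\}$ and preserves these weights.

Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\mathbb R^d$, and let $\|\cdot\|$ be the $\ell^1$-norm. The distance $\|g-f\|$ is $W$-invariant.

\begin{lem}\label{lem:convex}
If $\alpha(f)<0$ and $\alpha(g)<0$, then $\|gs_\alpha-f\|=\|g-fs_\alpha\|\ge\|g-f\|$.
\end{lem}

\begin{proof}
The equality is $W$-invariance. The vector $g-f$ lies on the segment joining $gs_\alpha-f=g-f-\alpha(g)\alpha^\vee$ to $g-fs_\alpha=g-f+\alpha(f)\alpha^\vee$, and the norm is convex.
\end{proof}

\subsection{The Schur algebra and its standard basis}\label{ss:std}

The Hecke algebra $\bH$ is generated by $H_0,\dots,H_d$, subject to the braid relations and $(H_i-v_i)(H_i+v_i^{-1})=0$. Define $H_w$ and $v_w$ as products over a reduced word for $w$. For dominant $f\in I^d$, let $W_f$ be its stabilizer and $w_f$ the longest element of $W_f$. Put
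\[
\mathsf c_f=v_{w_f}^{-1}\sum_{w\in W_f}v_wH_w,\qquad
\TT_d=\bigoplus_{f\text{ dominant}}\mathsf c_f\bH,\qquad \Sc=\End_\bH(\TT_d).
\]
The tensor space $\TT_d$ has a basis $\{M_g\mid g\in I^d\}$, where $M_{fw}=\mathsf c_fH_w$ for $f$ dominant and $w$ shortest in $W_fw$. We have
\begin{equation}\label{eq:action}
M_gH_i=\begin{cases}M_{gs_i}&\alpha_i(g)>0,\\ v_iM_g&\alpha_i(g)=0,\\ M_{gs_i}+(v_i-v_i^{-1})M_g&\alpha_i(g)<0.\end{cases}
\end{equation}
For an operator $\phi$ we write $\phi M_f=\sum_g\phi(g,f)M_g$.

The $W$-orbit of a pair $(g,f)\in I^d\times I^d$ is determined by the $I\times I$ matrix
\[
A(g,f)=(a_{ij}),\qquad a_{ij}=\#\{y\in\cY\mid y(g)=i,\ y(f)=j\}.
\]
This matrix is $n$-periodic and centrosymmetric. Adding $1$ to its diagonal entries at mirrors gives the labelling of \cite{FLLLW23}. Define $\deg A(g,f)=\|g-f\|$ and
\[
\chi(g,f)=\prod_{\alpha(g)=0>\alpha(f)}v_\alpha\ \prod_{\alpha(f)=0<\alpha(g)}v_\alpha^{-1}.
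\]

An orbit $A$ corresponds to a double coset $W_{f'}wW_f$ with $f,f'$ dominant. Let $w^+$ be its longest element. The standard basis element $[A]$ of $\Sc$ sends $\mathsf c_f$ to $v_{w^+}^{-1}\sum v_{w'}H_{w'}\in\mathsf c_{f'}\bH$, summed over the double coset, and kills the other summands; see \cite{FLLLW23,LY25}. Equivalently,
\begin{equation}\label{eq:std}
[A]M_f=\sum_{g:\,A(g,f)=A}\chi(g,f)M_g\qquad(f\text{ dominant}).
\end{equation}
Indeed, the coefficient of $M_g$ is proportional to $\prod_{\alpha(g)<0}v_\alpha$. It equals $1$ for the $g$ that satisfies $\alpha(g)\le0$ whenever $\alpha(f)=0$. The products $\prod_{\alpha(f)>0>\alpha(g)}v_\alpha$ and $\prod_{\alpha(f)=0\ne\alpha(g)}v_\alpha$ are constant on $gW_f$, and \eqref{eq:std} follows.

The \emph{degree} of $\sum c_A[A]$ is the largest $\deg A$ with $c_A\neq0$.

\subsection{Matrix coefficients}

\begin{lem}\label{lem:key}
Let $\phi=\sum c_A[A]$ have degree at most $N$, and let $f,g\in I^d$.
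\begin{enumerate}
\item[(a)] If $\|g-f\|>N$, then $\phi(g,f)=0$.
\item[(b)] Suppose that $\|gs_\alpha-f\|>N$ for every root $\alpha$ that is negative at both $f$ and $g$. Then $\phi(g,f)=\chi(g,f)\,c_{A(g,f)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of roots negative at $f$. For dominant $f$ both claims follow from \eqref{eq:std}. Otherwise choose $s=s_i$ with $\alpha_i(f)<0$. Applying $\phi$ to $M_f=M_{fs}H_i$ gives
\begin{equation}\label{eq:rec}
\phi(g,f)=\begin{cases}\phi(gs,fs)&\alpha_i(g)>0,\\ v_i\,\phi(gs,fs)&\alpha_i(g)=0,\\ \phi(gs,fs)+(v_i-v_i^{-1})\phi(g,fs)&\alpha_i(g)<0.\end{cases}
\end{equation}
Part (a) follows from this and Lemma \ref{lem:convex}.

In (b), the term $\phi(g,fs)$ in the last line vanishes by (a) and the hypothesis. Since $s$ permutes $\Phi\setminus\{\alpha_i\}$ and $\alpha_i(fs)>0$, the pair $(gs,fs)$ satisfies the hypothesis again. For the same reason $\chi(g,f)/\chi(gs,fs)$ equals $v_i$ if $\alpha_i(g)=0$, and equals $1$ otherwise. This agrees with \eqref{eq:rec}.
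\end{proof}

By (a) and the triangle inequality, the degree defines an algebra filtration on $\Sc$.

\subsection{Type A}

Let $\bH^\fa$ be the extended affine Hecke algebra of $GL_d$, with generators $H_1,\dots,H_{d-1}$ and $T_\rho^{\pm1}$. Its tensor space $\TT^\fa_d$ also has a basis $\{M_f\mid f\in I^d\}$. The $H_i$ act by \eqref{eq:action}, and
\[
M_fT_\rho=M_{f\rho},\qquad f\rho=(f_2,\dots,f_d,f_1+n).
\]
The affine Schur algebra of type A is $\Sa=\End_{\bH^\fa}(\TT_d^\fa)$.

Let $\Phi^\fa\subset\Phi$ consist of the roots of the form $x_i-x_j+mn$. Call $f$ \emph{$\fa$-dominant} if $f_1\le\dots\le f_d\le f_1+n$, that is, if no root of $\Phi^\fa$ is negative at $f$. Define $\chi^\fa$ like $\chi$, using only $\Phi^\fa$. Define $A^\fa(g,f)$ like $A(g,f)$, using only the functions $x_k+mn$. The standard basis $[A]^\fa$ of \cite{Lu99} is given by the analogue of \eqref{eq:std} for $\fa$-dominant $f$. The algebra $\Sa$ is graded by \emph{height}, where $[A^\fa(g,f)]^\fa$ has height $\sum_k(g_k-f_k)$.

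Write $A_\theta=(a_{ij}+a_{-i,-j})$, so that $A(g,f)=A^\fa(g,f)_\theta$. Let $E^{ij}$ be the periodic matrix units, and $D_\mu=\sum_a\mu_aE^{aa}$. Let $\Theta^-$ be the set of finite sums of matrices $E^{ij}$ with $i>j$. For $P\in\Theta^-$ define $|P|$ additively by $|E^{ij}|=i-j$. Set
\[
[P,\mu]^\fa=[P+D_\mu]^\fa\quad(\mu\in\NN^{I/n\ZZ}),\qquad [P,\lambda]=[(P+D_\lambda)_\theta]\quad(\lambda\in\NN^{I_0}).
\]
Every standard basis element of type C equals $[P,\lambda]$ for a unique pair $(P,\lambda)$, and its degree is $|P|$. Summing $\mu$ over $\Gamma$-orbits gives an element $\bar\mu\in\NN^{I_0}$. For $d=0$, all Schur algebras and tensor spaces are taken to be $\FF$.

\section{An embedding in the Schur algebra of type A}\label{sec:iota}

In this section we embed $\Sc$ in $\Sa$. Restriction from $\bH$ to $\bH^\fa$ is already used in \cite{FLLLWW20}, through the Bernstein presentation. We compute it instead far out in the positive orthant, where the standard bases of the two tensor spaces behave alike. This is close in spirit to the use of positive elements in \cite{BK98}.

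\subsection{The homomorphism $\iota$}

Let $\Pi=H_0H_1\cdots H_d$. The Bernstein elements of $\bH$ are
\[
X_i=H_{i-1}^{-1}\cdots H_1^{-1}\,\Pi\,H_{d-1}\cdots H_i\qquad(1\le i\le d).
\]
They commute, and the symmetric polynomials in the $X_i+X_i^{-1}$ are central \cite{Lu89,Sa99}. For $m\ge1$, let $z_m\in\Sc$ be right multiplication by $\sum_i(X_i^m+X_i^{-m})$. Replacing $\Pi$ by $T_\rho$ gives the Bernstein elements $X_i^\fa$ of $\bH^\fa$. For $m\ne0$, let $p_m\in\Sa$ be right multiplication by $\sum_i(X_i^\fa)^m$. It has height $mn$.

\begin{prop}\label{prop:iota}
There is a unique algebra homomorphism $\iota:\Sc\to\Sa$ such that $\iota(\phi)(g,f)=\phi(g,f)$ whenever all coordinates of $f$ exceed $\deg\phi$. It satisfies $\iota(z_m)=p_m+p_{-m}$.
\end{prop}

\begin{proof}
Suppose that all $f_k>0$. In the computation of $M_fH_0\cdots H_d$, the entry $f_1$ becomes $-f_1$, moves past the other entries, and then becomes $n+f_1$. Each step falls under the first case of \eqref{eq:action}. Hence $M_f\Pi=M_{f\rho}$.

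Now let all $f_k>\deg\phi$. By Lemma \ref{lem:key}(a), $\phi M_f$ involves only $M_g$ with positive coordinates. As $\phi$ commutes with $\Pi$, we get $\phi(g\rho,f\rho)=\phi(g,f)$ for all $g$. For arbitrary $f,g$ we may therefore define
\[
\iota(\phi)(g,f)=\phi(g\rho^k,f\rho^k)\qquad(k\gg0).
\]
This operator commutes with $T_\rho$. The central element $T_\rho^d$ adds $n$ to every coordinate. So it suffices to check the remaining assertions on vectors $M_f$ with all coordinates large. On these, $\iota(\phi)$, $H_i^{\pm1}$ $(0<i<d)$ and $T_\rho^{\pm1}$ act by the same formulas as $\phi$, $H_i^{\pm1}$ and $\Pi^{\pm1}$ do in type C. It follows that $\iota(\phi)$ commutes with the $H_i$, that $\iota$ is multiplicative, and that $\iota(z_m)=p_m+p_{-m}$.
\end{proof}

\subsection{The leading term}

\begin{thm}\label{thm:lead}
For all $P$ and $\lambda$,
\[
\iota([P,\lambda])=\sum_{\bar\mu=\lambda}[P,\mu]^\fa+(\text{terms of height}<|P|).
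\]
Consequently, if $\phi\ne0$, the largest height occurring in $\iota(\phi)$ is $\deg\phi$. In particular $\iota$ is injective.
\end{thm}

\begin{proof}
Put $\phi=[P,\lambda]$ and $N=|P|$. Consider a matrix $A'=A^\fa(g,f)$ of height at least $N$. We choose $f$ to be $\fa$-dominant, with all coordinates of $f$ and $g$ large. The coefficient of $[A']^\fa$ in $\iota(\phi)$ is $\phi(g,f)/\chi^\fa(g,f)$. By Lemma \ref{lem:key}(a) it vanishes unless $g_k\ge f_k$ for all $k$ and $\|g-f\|=N$. Assume that this is so.

Let $\alpha$ be negative at $f$ and $g$. By the choice of $f$, it has the form $\alpha=mn-x_i-x_j$ with $i\le j$. Put $g'=gs_\alpha$. Then
\[
|g'_i-f_i|+|g'_j-f_j|\ge\alpha(g')-\alpha(f)=-\alpha(g)-\alpha(f)>\alpha(f)-\alpha(g)=(g_i-f_i)+(g_j-f_j).
\]
The other coordinates of $g'$ and $g$ agree, so $\|g'-f\|>N$. Thus Lemma \ref{lem:key}(b) applies.

A root $mn-x_i-x_j$ satisfies $\alpha(g)\le\alpha(f)$, and a root $x_i+x_j+mn$ is positive at both points. Neither contributes to $\chi(g,f)$, so $\chi(g,f)=\chi^\fa(g,f)$. The coefficient of $[A']^\fa$ is therefore $1$ if $A'_\theta=(P+D_\lambda)_\theta$, and $0$ otherwise. Since $A'$ is lower triangular, this condition says that $A'=P+D_\mu$ with $\bar\mu=\lambda$.

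Finally, the leading sums for distinct pairs $(P,\lambda)$ are nonzero and have disjoint supports.
\end{proof}

\subsection{Chevalley generators}

From now on we work in $\prod_{d\ge0}\Sc$ and $\prod_{d\ge0}\Sa$, and apply $\iota$ componentwise. For $P\in\Theta^-$ and $a\in I/n\ZZ$ put
\[
\ang P=\sum_\lambda[P,\lambda],\qquad \ang P^\fa=\sum_\mu[P,\mu]^\fa,\qquad B_a=\ang{E^{a+1,a}},\qquad F_a=\ang{E^{a+1,a}}^\fa,
\]
and $E_a=\sum_\mu[E^{a,a+1}+D_\mu]^\fa$. Let $\mu_a(f)=\#\{k\mid f_k\equiv a\}$. Define operators of type A and type C, respectively, by
\[
K_aM_f=v^{\mu_a(f)}M_f,\qquad \mathbf h_aM_f=v^{\#\{k\,\mid\, f_k\in\Gamma a\}}M_f .
\]
Put $\tK_a=K_aK_{a+1}^{-1}$. Clearly $\iota(\mathbf h_a)=K_a$ if $a\equiv-a$, and $\iota(\mathbf h_a)=K_aK_{-a}$ otherwise.

The point $a+\frac12$ is a mirror exactly when $\tau a=a$. Let $\Phi_a$ be the set of roots whose zero set has the form $x_k=b$ with $b\equiv a+\frac12$. Put $m_\pm(f)=\#\{\gamma\in\Phi_a\mid\gamma(f)=\pm1\}$.

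\begin{lem}\label{lem:B}
Let $f,g\in I^d$.
\begin{enumerate}
\item[(a)] If $g=f\pm\epsilon_k$ and $f_k\equiv\pm a$, with the same sign, then $B_a(g,f)=\chi(g,f)$. For all other $g\ne f$ we have $B_a(g,f)=0$.
\item[(b)] $B_a(f,f)=(u-u^{-1})\,v^{-m_+(f)}[m_-(f)]$, where $u=u(a+\frac12)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{lem:key}, it suffices to check the hypothesis of part (b) of that lemma for $N=\|g-f\|=1$. Let $\alpha$ be negative at $f$ and $g$. Roots take integer values on $I^d$. If $\alpha$ involves two coordinates, then $\|gs_\alpha-f\|\ge|\alpha(g)+\alpha(f)|\ge2$. If it involves only $x_j$, then $s_\alpha$ changes only that coordinate, and $|g_j-f_j|$ increases strictly from $\frac12|\alpha(g)-\alpha(f)|$ to $\frac12|\alpha(g)+\alpha(f)|$.

(b) If $\tau a\ne a$, then $a$ and $a+1$ lie in different $\Gamma$-orbits. So $B_a$ maps each summand of $\TT_d$ into a different one, and both sides vanish.

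Let $\tau a=a$. Both sides vanish for dominant $f$. Otherwise choose $s=s_i$ with $\alpha_i(f)<0$, and use induction together with
\[
B_a(f,f)=B_a(fs,fs)+(v_i-v_i^{-1})B_a(f,fs),
\]
which is a case of \eqref{eq:rec}. Unless $\alpha_i\in\Phi_a$ and $\alpha_i(f)=-1$, the last term is zero by (a), and $m_\pm(fs)=m_\pm(f)$.

Suppose that $\alpha_i\in\Phi_a$ and $\alpha_i(f)=-1$, and write $m_\pm=m_\pm(f)$. Then $v_i=u$ and $m_\pm(fs)=m_\pm\pm1$. A root contributing to $\chi(f,fs)$ vanishes at one of $f,fs$ and is larger at $f$ than at $fs$. Hence it has the form $\frac12(\gamma-\alpha_i)$, where $\gamma\in\Phi_a$ involves a coordinate other than that of $\alpha_i$. It contributes $v$ if $\gamma(f)=-1$, and $v^{-1}$ if $\gamma(f)=1$. Since $n\ge2$, each coordinate accounts for at most one root counted by $m_++m_-$. Therefore $B_a(f,fs)=v^{m_--1-m_+}$. The claim now follows from $[m_-]=v^{-1}[m_--1]+v^{m_--1}$.
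\end{proof}

Define
\begin{equation}\label{eq:param}
\varsigma_a=v^{\delta_{a,-a}-\delta_{a,\tau a}}\,\frac{u(a+1)}{u(a)},\qquad
\kappa_a=\frac{u(a+\frac12)-u(a+\frac12)^{-1}}{v-v^{-1}},\qquad b_a=B_a+\kappa_a\mathbf h_a^{-1}.
\end{equation}
Note that $\kappa_a=0$ unless $\tau a=a$.

\begin{prop}\label{prop:b}
We have $\iota(b_a)=F_a+\varsigma_aE_{\tau a}\tK_a^{-1}+\kappa_a\tK_a^{-1}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:lead}, the component of $\iota(B_a)$ of height $1$ is $F_a$. We compute the other components on $M_f$, for $f$ an $\fa$-dominant point with large coordinates. Write $\mu=\mu(f)$.

Let $g=f-\epsilon_k$ with $f_k\equiv-a$. Then $E_{\tau a}(g,f)=\chi^\fa(g,f)$. The ratio $\chi(g,f)/\chi^\fa(g,f)$ comes from the roots $\alpha=mn-x_k-x_j$, which satisfy $\alpha(g)>\alpha(f)$. Each such root vanishing at $g$ contributes $v_\alpha$, and each one vanishing at $f$ contributes $v_\alpha^{-1}$. For $j\ne k$ there are $\mu_{a+1}-\delta_{a,\tau a}$ roots of the first kind and $\mu_a-\delta_{a,-a}$ of the second. The roots with $j=k$ contribute $u(a+1)/u(a)$. So the ratio is $\varsigma_av^{\mu_{a+1}-\mu_a}$, and the component of height $-1$ is $\varsigma_aE_{\tau a}\tK_a^{-1}$.

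The component of height $0$ vanishes if $\tau a\ne a$. If $\tau a=a$, then $m_+(f)=\mu_a$ and $m_-(f)=\mu_{a+1}$. By Lemma \ref{lem:B}(b), this component is then $\kappa_a(\tK_a^{-1}-K_a^{-1}K_{a+1}^{-1})=\kappa_a\tK_a^{-1}-\kappa_a\iota(\mathbf h_a^{-1})$.
\end{proof}

\subsection{Multiplication by a Chevalley generator}

The next formula is known \cite{FLLLW23,LY25}. We give a short proof in the present normalization.

\begin{lem}\label{lem:mult}
Let $a\in I$ with $\tau a\ne a$, let $\phi=\sum\phi_A[A]$, and let $C=(c_{ij})$. The coefficient of $[C]$ in $B_a\phi$ is
\[
\sum_{p:\ c_{a+1,p}>0}\eta_p\,v^{\sum_{j<p}(c_{a+1,j}-c_{aj})}\,\{c_{a+1,p}\}\ \phi_{C-E_\theta^{a+1,p}+E_\theta^{a,p}} .
\]
Here $\eta_p\in\FF^\times$ depends only on $a$ and $p$. The symbol $\{c\}$ means $[c]$, except when $p=a+1$ is a mirror. In that case $c=2\nu$ and $\{c\}=(uv^{\nu-1}+u^{-1}v^{1-\nu})[\nu]$ with $u=u(a+1)$.
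\end{lem}

\begin{proof}
Write $C=A(h,f)$, with $f$ dominant and $\alpha(h)\le0$ whenever $\alpha(f)=0$. Then $\chi(h,f)=1$. The order $\prec$ lists the $y\in\cY$ by increasing $y(f)$, and for equal $y(f)$ by decreasing $y(h)$.

The required coefficient is $\sum_gB_a(h,g)\phi(g,f)$. By Lemma \ref{lem:B}, the relevant $g$ correspond bijectively to the $y\in\cY$ with $y(h)=a+1$: one changes the coordinate occurring in $y$ so that $y(g)=a$. If $y(f)=p$, then $A(g,f)=C-E_\theta^{a+1,p}+E_\theta^{a,p}$.

The roots involving the changed coordinate have the form $\pm(y-y')$, and $y-y'$ is larger at $h$ than at $g$. Using $a\notin\Gamma(a+1)$, we obtain
\[
\chi(h,g)\chi(g,f)=\prod_{\substack{y'\prec y\\ y'(h)=a+1}}v_{y-y'}\ \prod_{\substack{y'\prec y\\ y'(g)=a}}v_{y-y'}^{-1}\ \prod_{\substack{y'\succ y,\ y'(f)=p\\ y'(h)=a+1}}v_{y'-y}^{-1}.
\]
The middle product is $v^{-\sum_{j<p}c_{aj}}$, multiplied by $u(a)^{-1}$ if $p>a$. The extra factor comes from $y'=2a-y$ when $a$ is a mirror.

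Let $y$ be the $t$th of the $c=c_{a+1,p}$ functions with $(y(h),y(f))=(a+1,p)$. If $a+1$ is not a mirror, the other two products give $v^{\sum_{j<p}c_{a+1,j}}v^{2t-1-c}$, and $\sum_tv^{2t-1-c}=[c]$. If $a+1$ is a mirror, the function $y'=2(a+1)-y$ carries the weight $u=u(a+1)$ in place of $v$. This has no effect for $p<a+1$, and gives the constant factor $u/v$ for $p>a+1$. For $p=a+1$ it gives $u/v$ when $t>\nu$ and $v/u$ when $t\le\nu$, so the sum over $t$ is $\{c\}$.
\end{proof}

\part{Quantum symmetric pairs and Schur duality}

\section{The structure of the pair $(\bK_n,\Kc)$}\label{sec:K}

In this section we recall the structure of $\bK_n$ and transfer it to $\Kc$ by means of Theorem \ref{thm:lead}.

\subsection{Results from type A}

Call a function of $\mu=(\mu_a)$, $\mu_a\in\NN$, \emph{regular} if it is a Laurent polynomial over $\FF$ in the quantities $v^{\mu_a}$. The function determines the polynomial. Let $\bK_n\subset\prod_d\Sa$ be spanned by the elements $\sum_\mu\xi(\mu)[A+D_\mu]^\fa$, where $A$ has zero diagonal and $\xi$ is regular. We use the following published results, with scalars extended to $\FF$.

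\begin{enumerate}
\item[(A1)] \cite[Theorem 1.1]{DF15}, \cite[Chapters 2--3]{DDF12}. The space $\bK_n$ is a subalgebra, isomorphic to quantum affine $\mathfrak{gl}_n$. The elements $E_a,F_a,K_a^{\pm1}$ satisfy the Drinfeld--Jimbo relations. If $\bU$ is the subalgebra they generate, then $\bK_n=\bU\otimes\FF[p_m\mid m\ne0]$, where the second factor is a polynomial algebra.

\item[(A2)] \cite[Chapters 2--3]{DDF12}. The algebra $\bK_n$ is a Hopf algebra, with the $K_a$ group-like, the $p_m$ primitive, and
\[
\Delta(E_a)=E_a\otimes1+\tK_a\otimes E_a,\qquad \Delta(F_a)=F_a\otimes\tK_a^{-1}+1\otimes F_a.
\]
As a $\bK_n$-module, $\TT_d^\fa\cong(\TT^\fa_1)^{\otimes d}$. (Our coproduct is opposite to that of \cite{DDF12}, and $p_{\pm m}$ is the element $\mathsf z_m^\mp$ there.)

\item[(A3)] \cite{VV99,Sc00,Hu05}, \cite[Chapters 1--3]{DDF12}. The $\ang P^\fa$ form a basis of a subalgebra $\bK_n^-$, the twisted Hall algebra of the cyclic quiver. It equals $\bU^-\otimes\FF[p_1,p_2,\dots]$, where $\bU^-$ is presented by the $F_a$ and the quantum Serre relations. It is also generated by the semisimple elements $\ang{S_{\mathbf m}}^\fa$, where $S_{\mathbf m}=\sum_am_aE^{a+1,a}$ and $\mathbf m\in\NN^{I/n\ZZ}$.

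\item[(A4)] \cite[\S3]{Lu99}. The product $F_a[A]^\fa$ is a linear combination, with nonzero coefficients, of the elements $[A-E^{a,p}+E^{a+1,p}]^\fa$ for which the $(a,p)$ entry of $A$ is positive.
\end{enumerate}

\subsection{The space $\Kc$ and lifts}

Let $\Kc\subset\prod_d\Sc$ be spanned by the elements $\sum_\lambda\xi(\lambda)[P,\lambda]$, where $P\in\Theta^-$ and $\xi$ is regular. These elements span the same space as the $A(\mathbf j)$ of \cite[\S7.2]{FLLLW23}. In that paper the sums are taken in a completion of the modified algebra $\dot\bK_n^\fc$. The homomorphisms $\Psi_d$ of \cite[\S6.5]{FLLLW23} identify the two versions, because a regular function is determined by its values at large $\lambda$.

Let $\bK^0=\FF[\mathbf h_a^{\pm1}\mid a\in I_0]$. Translation of $\lambda$ is a bijection on regular functions, so $\Kc$ is a free right $\bK^0$-module with basis $\{\ang P\}$. We do not assume that $\Kc$ is an algebra. Set
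\[
\bL=\iota^{-1}(\bK_n),
\]
and let $\Uc$ be the algebra generated by $\bK^0$ and the $b_a$. By Propositions \ref{prop:iota} and \ref{prop:b}, $\bL$ is an algebra containing $\Uc$ and all the $z_m$.

Let $y=\sum c_P\ang P^\fa\in\bK_n^-$ be homogeneous of height $N$. We call $\phi\in\prod_d\Sc$ a \emph{lift} of $y$ if $\iota(\phi)-y$ involves only heights less than $N$. By Theorem \ref{thm:lead}, this is equivalent to
\begin{equation}\label{eq:lift}
\deg\Big(\phi-\sum c_P\ang P\Big)<N.
\end{equation}
A product of lifts is a lift of the product. Both $B_a$ and $b_a$ lift $F_a$, and $z_m$ lifts $p_m$. The next lemma is modelled on the filtration arguments of \cite{Le02,Ko14}.

\begin{lem}\label{lem:basis}
Let $\mathbf M$ be either $\Kc$ or $\bL$. Let $\{y_\beta\}$ be a homogeneous basis of $\bK_n^-$, and let $\phi_\beta\in\mathbf M$ be a lift of $y_\beta$. Then $\{\phi_\beta\}$ is a basis of the right $\bK^0$-module $\mathbf M$.
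\end{lem}

\begin{proof}
We claim that each nonzero $\phi\in\mathbf M$ has a finite degree $N$, and that modulo elements of smaller degree it is a unique $\bK^0$-combination of the finitely many $\ang P$ with $|P|=N$. For $\Kc$ this is clear.

Let $\phi\in\bL$. The heights in $\iota(\phi)\in\bK_n$ are bounded, so $N$ is finite by Theorem \ref{thm:lead}. Let $|P|=N$. By the same theorem, the coefficient of $[P,\lambda]$ in $\phi$ equals that of $[P,\mu]^\fa$ in $\iota(\phi)$, where $\mu$ is the extension of $\lambda$ by zero. So it is a regular function of $\lambda$, and the claim follows.

By \eqref{eq:lift}, the $\phi_\beta$ and the $\ang P$ of degree $N$ are related, modulo smaller degree, by an invertible matrix over $\FF$. This gives linear independence, and it gives spanning by induction on $N$.
\end{proof}

\subsection{Doubling the rank}

We now look for lifts that lie in both $\Kc$ and $\bL$. The idea of reaching the missing generators through Chevalley generators of a larger rank is taken from \cite{FLLLW20}.

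\begin{lem}\label{lem:stable}
If $\tau a\ne a$, then $B_a\Kc\subseteq\Kc$.
\end{lem}

\begin{proof}
Let $\phi\in\Kc$. Then $B_a\phi$ has finite degree. So it suffices to show that, for fixed $Q$, the coefficient of $[C]=[Q,\lambda]$ in $B_a\phi$ is regular in $\lambda$.

We apply Lemma \ref{lem:mult}. The matrix $C-E_\theta^{a+1,p}+E_\theta^{a,p}$ has a fixed off-diagonal part, and its diagonal is a fixed shift of that of $C$. So each summand is given by a Laurent polynomial in the $v^{\lambda_b}$ wherever it occurs. For $p\neq a+1$, its occurrence does not depend on $\lambda$. The summand with $p=a+1$ is absent exactly when $c_{a+1,a+1}=0$, and there its factor $\{c_{a+1,a+1}\}$ vanishes.
\end{proof}

\begin{prop}\label{prop:double}
Every product of semisimple elements $\ang{S_{\mathbf m}}^\fa$ has a lift in $\Kc\cap\bL$.
\end{prop}

\begin{proof}
We mark with a breve the objects attached to the period $2n$, the index set $\ZZ$ and the same parameters. Here $\tau$ has no fixed points. By Lemma \ref{lem:stable} and Proposition \ref{prop:b}, every word in the $\breve B_a$ lies in $\breve\bK^\fc_{2n}\cap\breve\bL$.

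In both types, the map $M_f\mapsto M_{2f}$ identifies the tensor space with a direct summand of the breve tensor space. Let $e$ be the projection onto this summand, and let $\pi(\phi)=e\phi e$. Thus $\pi(\phi)(g,f)=\phi(2g,2f)$. The linear map $\pi$ commutes with $\iota$ and halves heights. It kills the standard basis elements whose matrices are not supported on $2I\times2I$, and sends the others to the corresponding standard basis elements. Setting some variables $\lambda_a$ equal to zero preserves regularity. Hence
\[
\pi(\breve\bK^\fc_{2n})\subseteq\Kc,\qquad \pi(\bK_{2n})\subseteq\bK_n,\qquad \pi(\breve\bL)\subseteq\bL.
\]

Consider the word
\[
Y_{\mathbf m}=\prod_{a\in I/n\ZZ}\breve F_{2a+1}^{\,m_a}\ \prod_{a\in I/n\ZZ}\breve F_{2a}^{\,m_a}.
\]
Apply its letters in turn to a diagonal basis element supported on $2I$. At every step, the relevant row in (A4) has at most one nonzero entry. We obtain
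\[
Y_{\mathbf m}e=\sum_{\mu}c(\mu)\Big[\sum_am_aE^{2a+2,2a},\ \mu\Big]^\fa,\qquad c(\mu)\ne0,
\]
where $\mu$ runs over the weights supported on $2I$. Since $Y_{\mathbf m}\in\bK_{2n}^-$, the scalar $c(\mu)$ does not depend on $\mu$. Thus $Y_{\mathbf m}e=eY_{\mathbf m}e$, and $\pi(Y_{\mathbf m})$ is a nonzero multiple of $\ang{S_{\mathbf m}}^\fa$.

For $Y=Y_{\mathbf m^1}\cdots Y_{\mathbf m^t}$, it follows that $\pi(Y)$ is a nonzero multiple of $\ang{S_{\mathbf m^1}}^\fa\cdots\ang{S_{\mathbf m^t}}^\fa$. Replace each $\breve F_a$ in $Y$ by $\breve B_a$, and call the result $\phi$. Then $\phi$ lifts $Y$, and so $\pi(\phi)\in\Kc\cap\bL$ lifts $\pi(Y)$.
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:main}
We have $\Kc=\iota^{-1}(\bK_n)$. In particular $\Kc$ is an algebra, and $\iota$ embeds it in $\bK_n$. The $z_m$ are algebraically independent central elements of $\Kc$, and multiplication is an isomorphism $\Uc\otimes\FF[z_1,z_2,\dots]\to\Kc$.
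\end{thm}

\begin{proof}
By (A3), some products of semisimple elements form a homogeneous basis of $\bK_n^-$. Choose their lifts as in Proposition \ref{prop:double}. By Lemma \ref{lem:basis}, these lifts form a $\bK^0$-basis of both $\Kc$ and $\bL$. Hence $\Kc=\bL$.

Next choose a set $\mathcal J$ of words in $I/n\ZZ$ such that the monomials $F_J$, $J\in\mathcal J$, form a basis of $\bU^-$. By (A3) and Lemma \ref{lem:basis}, the elements
\begin{equation}\label{eq:PBW}
b_J\,z_1^{k_1}z_2^{k_2}\cdots\qquad(J\in\mathcal J,\ k_m\in\NN,\text{ almost all }k_m=0)
\end{equation}
form a basis of $\Kc$ over $\bK^0$. The $z_m$ are central because they come from the center of $\bH$. So the multiplication map is a surjective homomorphism. It is injective by (A1), because $\iota(\Uc)\subseteq\bU$ and the elements $\iota(z_m)=p_m+p_{-m}$ are algebraically independent.
\end{proof}

\begin{cor}\label{cor:Hall}
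Let $P,Q\in\Theta^-$, and write $\ang P^\fa\ang Q^\fa=\sum_Rg^R_{PQ}\ang R^\fa$ in the Hall algebra. Then
\[
\ang P\ang Q\in\sum_Rg_{PQ}^R\ang R+\sum_{|R|<|P|+|Q|}\ang R\,\bK^0 .
\]
\end{cor}

\begin{proof}
The product lies in $\Kc$ and lifts $\ang P^\fa\ang Q^\fa$. Now use \eqref{eq:lift}.
\end{proof}

\begin{rem}
Since $\Kc$ is an algebra, the structure constants of the basis $[P,\lambda]$ are regular functions of the diagonal. In type $\jmath\jmath$, the stabilization procedure of \cite{FLLLW23,LY25} evaluates these functions at arbitrary integers $\lambda_a$. So the algebra $\dot\bK_n^\fc$ of those papers is the modified form of $\Kc$.
\end{rem}

\subsection{The coideal property and a presentation}

By Proposition \ref{prop:b}, $\iota(\Uc)$ is the quasi-split Letzter--Kolb subalgebra of $\bU$ for the involution $\tau$ and the parameters \eqref{eq:param}, with Cartan part of $\mathfrak{gl}_n$ type. These parameters satisfy the usual conditions \cite{Ko14,CLW21}. Indeed, $\varsigma_a=\varsigma_{\tau a}=1$ if the nodes $a$ and $\tau a$ are distinct and not adjacent. Also $\kappa_a\ne0$ only at fixed nodes, and the Cartan integer between two distinct fixed nodes is $0$ or $-2$.

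Define $\mathbf k_a\in\bK^0$ by $\iota(\mathbf k_a)=\tK_a\tK_{\tau a}^{-1}$. Let $\varepsilon_c$ be the indicator function of $\Gamma c$. The $\mathbf h_c$ commute, and
\begin{equation}\label{eq:R1}
\mathbf h_cb_a\mathbf h_c^{-1}=v^{\varepsilon_c(a+1)-\varepsilon_c(a)}\,b_a .
\end{equation}
For each pair of nodes $a\ne c$ there is an \emph{$\imath$Serre relation} \cite[\S7]{Ko14}, \cite[Theorem 3.1]{CLW21}. It equates the quantum Serre expression in $b_a,b_c$ with a $\bK^0$-combination of shorter words. These relations are identities in $\bU$ that are polynomial in the parameters, so they hold over $\FF$. For $n\ge3$ they read
\begin{align*}
b_ab_c-b_cb_a&=\delta_{c,\tau a}\,\frac{\mathbf k_a^{-1}-\mathbf k_a}{v-v^{-1}}&&(c\ne a,\,a\pm1),\\
b_a^2b_c-[2]b_ab_cb_a+b_cb_a^2&=\delta_{a,\tau a}\,b_c-\delta_{c,\tau a}[2]\,b_a\big(v\varsigma_a\mathbf k_a^{-1}+v^{-2}\varsigma_{\tau a}\mathbf k_a\big)&&(c=a\pm1).
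\end{align*}
For $n=2$ they are the relations of \cite[Theorem 3.1]{CLW21} for the Cartan integer $-2$.

\begin{thm}\label{thm:QSP}
\begin{enumerate}
\item[(a)] The algebra $\iota(\Kc)$ is a right coideal subalgebra of $\bK_n$.
\item[(b)] The algebra $\Kc$ is generated by the commuting elements $\mathbf h_c^{\pm1}$ $(c\in I_0)$, the $b_a$ $(a\in I/n\ZZ)$ and the $z_m$ $(m\ge1)$. Defining relations are \eqref{eq:R1}, the $\imath$Serre relations, and the centrality of the $z_m$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Theorem \ref{thm:main} it suffices to check the generators. We suppress $\iota$. The $\mathbf h_c$ are group-like and the $z_m$ are primitive. By (A2) and Proposition \ref{prop:b},
\[
\Delta(b_a)=b_a\otimes\tK_a^{-1}+1\otimes F_a+\varsigma_a\mathbf k_a^{-1}\otimes E_{\tau a}\tK_a^{-1}.
\]

(b) The algebra defined by these generators and relations maps onto $\Kc$. The quantum Serre relations present $\bU^-$. So induction on the length of a word in the $b_a$ shows that the elements \eqref{eq:PBW} span this algebra over $\bK^0$. Their images form a $\bK^0$-basis of $\Kc$, and hence the map is injective.
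\end{proof}

\section{Schur duality for all tensor powers}\label{sec:dual}

In this section $d\ge1$ is fixed. We first decide which generators of $\Kc$ are needed for $\Sc$, and then compute the centralizer of $\Sc$ on $\TT_d$.

\subsection{Generators for $\Sc$}

Let $\Uc_k$ be the algebra generated by $\Uc$ and $z_1,\dots,z_k$, with $\Uc_0=\Uc$.

\begin{thm}\label{thm:gen}
The map $\Uc_k\to\Sc$ is surjective if and only if $k\ge\lfloor d/n\rfloor$.
\end{thm}

\begin{proof}
Let $k=\lfloor d/n\rfloor$. The element $\ang{S_{\mathbf m}}^\fa$ vanishes in $\Sa$ if $\sum m_a>d$. Otherwise its height is at most $d$, so by (A3) it is a polynomial in the $F_a$ and $p_1,\dots,p_k$. Hence every $\ang P^\fa$ agrees in $\Sa$ with such a polynomial, homogeneous of height $|P|$. Substitute $b_a$ for $F_a$ and $z_m$ for $p_m$. By Theorem \ref{thm:lead}, the result agrees with $\ang P$ in $\Sc$ modulo smaller degree.

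Since $v$ is not a root of unity, the image of $\bK^0$ contains the projections onto the summands of $\TT_d$. Multiplying on the right by these, we obtain each $[P,\lambda]$ modulo smaller degree. Surjectivity follows by induction on the degree.

Conversely, let $1\le k\le d/n$. We show that the image of $\Uc_{k-1}$ does not contain $z_k$. We may assume that $\FF$ is algebraically closed. For $c\in\FF^\times$, the affine Hecke algebra of $GL_n$ has a character with $H_i\mapsto-v^{-1}$ and $X_i^\fa\mapsto cv^{2i-n-1}$. Let $\mathrm{Det}_c$ be the tensor product of $\TT_n^\fa$ with this character over the Hecke algebra. It is a quotient of $\TT^\fa_n$ in which only the summand of weight $(1,\dots,1)$ survives, so it is one-dimensional. On it $E_a=F_a=0$, $K_a=v$ and $p_m=c^m\sigma_m$, where
\[
\sigma_m=\sigma_{-m}=\sum_{i=1}^nv^{m(2i-n-1)}\ne0.
\]
Let $\zeta$ be a primitive $k$th root of unity, and put
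\[
V_c=\TT^\fa_{d-kn}\otimes\mathrm{Det}_{c\zeta}\otimes\dots\otimes\mathrm{Det}_{c\zeta^k}.
\]
By (A2), $V_c$ is a quotient of $\TT^\fa_d$. So any element of $\Kc$ that vanishes in $\Sc$ acts as zero on $V_c$ through $\iota$.

Identify all the spaces $V_c$ with $\TT^\fa_{d-kn}$. The action of $\Uc_{k-1}$ does not depend on $c$, because $\sum_j\zeta^{jm}=0$ for $0<|m|<k$. But $z_k$ acts as a fixed operator plus the scalar $k\sigma_k(c^k+c^{-k})$. Hence $z_k$ is not in the image of $\Uc_{k-1}$.
\end{proof}

\subsection{The trace ideal}

The definitions of $\bH$, $\TT_d$ and $\Sc$ make sense over any commutative ring $\Bbbk$ with units $v,u_0,u_1$. We work in this generality from now on. Let $Z$ be the algebra of symmetric polynomials in the $X_i+X_i^{-1}$. By Bernstein's theorem \cite{Lu89,Sa99}, $Z$ is a central polynomial subalgebra in $d$ variables, and $\bH$ is a free $Z$-module of finite rank. Set
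\[
\mathbf J=\sum_{f\text{ dominant}}\bH\,\mathsf c_f\,\bH,\qquad \mathfrak j=Z\cap\mathbf J=\operatorname{Ann}_Z(\bH/\mathbf J).
\]

Fu and Hu \cite{FH26} reduce the double centralizer property in type A to the primes of height one in the center, and treat these with principal series modules. We make the same reduction. We then count alcoves, which works for all values of the parameters. The strips that occur are familiar from Shi's description of the lowest two-sided cell \cite{Sh87}.

\begin{lem}\label{lem:codim}
Let $\Bbbk$ be a field and $(n,I)\ne(2,\ZZ)$. Then every prime ideal of $Z$ containing $\mathfrak j$ has height at least two.
\end{lem}

\begin{proof}
Call $w\in W$ \emph{good} if there is a point $f\in I^d$ such that every root positive on $\Al w$ is positive at $f$.

Suppose that $w$ is good. Write $f=f^0w'$, with $f^0$ dominant and $w'$ shortest, and put $w^+=w_{f^0}w'$. The roots negative on $\Al w^+$ are those with $\alpha(f)\le0$. All of them are negative on $\Al w$. Hence $w=w''w^+$ with $\ell(w)=\ell(w'')+\ell(w^+)$. The element $H_{w''}\mathsf c_{f^0}H_{w'}$ of $\mathbf J$ is then $H_w$ plus shorter terms. So, modulo $\mathbf J$, the space $\bH_{\le L}$ spanned by the $H_w$ with $\ell(w)\le L$ is spanned by those for which $w$ is not good.

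Let $\mathcal R=\{x_j\pm x_i\mid i<j\}\cup\{2x_i\}$. Each $\beta\in\mathcal R$ maps $\Al$ into $(0,n)$, and each root has the form $\pm\beta+mn$. Fix $\omega_0\in\Al$ and put $\omega=\omega_0w$. Then $w$ is good as soon as some $f\in I^d$ satisfies
\begin{equation}\label{eq:hull}
\beta(f)\text{ lies in the convex hull of }(0,n)\cup\{\beta(\omega)\}\quad\text{for all }\beta\in\mathcal R.
\end{equation}

We claim that such an $f$ exists if at most one $\beta\in\mathcal R$ satisfies $|\beta(\omega)|\le14$. Choose $f'\in I^d$ with $|f'_k-\omega_k/2|\le\frac12$ for all $k$. Then $|\beta(f')-\beta(\omega)/2|\le1$ for all $\beta$. If $|\beta(\omega)|>2$ for all $\beta$, take $f=f'$. Otherwise there is a $\beta_0$ with $|\beta_0(\omega)|\le2$, and so $|\beta_0(f')|\le2$. By changing one coordinate of $f'$ by at most $3$, we reach $f\in I^d$ with $0<\beta_0(f)<n$. For $\beta_0=x_j\pm x_i$, we arrange $\beta_0(f)=1$. For $\beta_0=2x_i$, we let $f_i$ be the least positive element of $I$, which is less than $n/2$ because $(n,I)\neq(2,\ZZ)$. Every other $\beta$ satisfies
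\[
|\beta(f)-\beta(\omega)/2|\le7<|\beta(\omega)|/2 .
\]
Thus \eqref{eq:hull} holds, and the claim is proved.

For $d=1$ every $w$ is therefore good, and $\mathfrak j=Z$. Let $d\ge2$. If $w$ is not good, two linearly independent forms in $\mathcal R$ are bounded by $14$ at $\omega$. The points $\omega_0w$ are distinct, lie in finitely many cosets of $n\ZZ^d$, and have norm $O(1+\ell(w))$. So the image of $\bH_{\le L}$ in $\bH/\mathbf J$ has dimension $O(L^{d-2})$. Polynomials of degree at most $L$ in the generators of $Z$ lie in $\bH_{\le cL}$, for a constant $c$. Hence $Z/\mathfrak j$ has Krull dimension at most $d-2$.
\end{proof}

\subsection{The double centralizer property}

\begin{thm}\label{thm:DCP}
Let $\Bbbk$ be a commutative Noetherian ring, let $v,u_0,u_1\in\Bbbk^\times$, and let $(n,I)\ne(2,\ZZ)$. For every $d\ge1$, the natural map $\bH\to\End_{\Sc}(\TT_d)^{\mathrm{op}}$ is an isomorphism. Consequently the center of $\Sc$ is isomorphic to the center of $\bH$.
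\end{thm}

\begin{proof}
Let $\mathfrak q\supseteq\mathfrak j$ be a prime of $Z$, lying over a prime $\mathfrak p$ of $\Bbbk$. The support of the finite $Z$-module $\bH/\mathbf J$ commutes with base change. By Lemma \ref{lem:codim}, $\mathfrak q$ has height at least two in the fiber of $Z$ over $\mathfrak p$. This fiber is regular and $Z$ is flat over $\Bbbk$, so $Z_{\mathfrak q}$ has depth at least two. Hence either $\mathfrak j$ contains a regular sequence $z,z'$, or $\mathfrak j=Z$, in which case we take $z=z'=1$. By freeness, $z$ is a nonzerodivisor on $\bH$, and hence on $\TT_d$. Likewise $z'$ is a nonzerodivisor on $\bH/z\bH$.

If $\TT_dh=0$, then $\mathbf Jh=0$. So $zh=0$, and $h=0$. This proves injectivity.

Let $\psi\in\End_{\Sc}(\TT_d)$. It preserves each summand $\mathsf c_f\bH\subseteq\bH$. Write $z=\sum_ir_i\,\mathsf c_{f^i}\,r_i'$ with $r_i,r_i'\in\bH$, and put
\[
h_z=\sum_ir_i\,\psi(\mathsf c_{f^i}r_i')\in\bH .
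\]
For $M\in\TT_d$, the map $\mathsf c_{f^i}\bH\to\TT_d$, $y\mapsto Mr_iy$, extends by zero to an element of $\Sc$. Right multiplication by $z$ also lies in $\Sc$. Since $\psi$ commutes with these maps,
\[
\psi(M)z=\psi(Mz)=Mh_z .
\]
Define $h_{z'}$ in the same way. By injectivity, $h_zz'=h_{z'}z$. Therefore $h_z=hz$ for some $h\in\bH$. Cancelling $z$ gives $\psi(M)=Mh$ for all $M$, which proves surjectivity.

Finally, a central element of $\Sc$ is an element of $\End_{\Sc}(\TT_d)$ that commutes with $\bH$. Hence it is right multiplication by a unique central element of $\bH$.
\end{proof}

Over $\FF$, the map $\Kc\to\Sc$ is surjective by Theorem \ref{thm:gen}. Together with Theorem \ref{thm:DCP}, this proves Theorem C.

\end{document}
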